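\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\cJ}{\widehat{\mathcal J}}
\newcommand{\cL}{\widehat{\mathcal L}}
\newcommand{\cM}{\widehat{\mathcal M}}
\newcommand{\cW}{\widehat{\mathcal W}}
\newcommand{\sL}{\widehat{\mathsf L}}
\newcommand{\sM}{\widehat{\mathsf M}}

\title{\bf Open intersection numbers and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kontsevich--Penner model of open intersection numbers satisfies $W^{(3)}$-constraints built from one twisted and one untwisted free boson. We give a short proof of this theorem of Alexandrov directly from the matrix integral. In the Miwa parametrization the generating functions of the constraints become rational in the spectral parameter. Their partial fraction expansions convert the Ward identity of the model into all Virasoro and W-constraints at once. The derivation uses neither integrability nor commutation relations.
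\end{abstract}

\section*{Introduction}

The intersection theory of R.~Pandharipande, J.~Solomon and R.~Tessler \cite{PST} extends the Kontsevich--Witten theory \cite{Konts,Witten} to Riemann surfaces with boundary. The matrix model attached to it \cite{A1,A2,Safnuk,ABT,Wang} is the Kontsevich--Penner integral over $M\times M$ Hermitian matrices,
\begin{equation}\label{model}
\tau_N=\frac{\int[d\Psi]\,\det(1+\Lambda^{-1}\Psi)^{-N}\exp\left(-\Tr\left(\frac{\Psi^3}{3!}+\frac{\Lambda\Psi^2}{2}\right)\right)}{\int[d\Psi]\,\exp\left(-\Tr\frac{\Lambda\Psi^2}{2}\right)},
\end{equation}
regarded as a formal series in the times $t_k=\frac1k\Tr\Lambda^{-k}$. The main theorem of \cite{A} states that for every $N$
\begin{equation}\label{main}
\cL_k\,\tau_N=0\quad(k\geq-1),\qquad \cM_k\,\tau_N=0\quad(k\geq-2).
\end{equation}
Here $\cL_k$ and $\cM_k$ are the operators (\ref{LM}) below. They are built from two free bosons, one of which is twisted, and generate the $W^{(3)}$ algebra with $c=2$. Equations (\ref{main}) and the normalization $\tau_N(0)=1$ determine $\tau_N$.

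The proof in \cite{A2,A} has several stages. The integral is first identified with a point of the Sato Grassmannian. Kac--Schwarz operators for this point give eight constraints, and a separate computation with infinite determinants gives a ninth. Commutators then produce an infinite family, which two changes of basis bring to the form (\ref{main}). The descriptions by topological recursion \cite{Safnuk} and by higher Airy structures \cite{BBCCN} take this family as their starting point.

A more direct route is to rewrite the Ward identity of the integral in the time variables, as was done for the Kontsevich model in \cite{MMM}. For (\ref{model}) this identity is of third order \cite{MMS,BH}. A few constraints were extracted from it in \cite{BH}, but the full computation was set aside in \cite{A2} as cumbersome, being comparable to the one for the quartic potential \cite{Mikh} (see also \cite{Mor}).

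In this paper we follow the direct route without ever expanding the third order operator. We combine the two bosons into three currents and apply their elementary symmetric polynomials to $\tau_N$. In the Miwa parametrization the results are rational functions of $x$, and the constraints say that they have no pole at $x=0$. Their partial fraction expansions give three first order relations. Eliminating the unknown residues reproduces the Ward identity, plus a remainder made of the principal parts at $x=0$. A parity argument then shows that these principal parts vanish.

The ingredients have a history. Symmetric polynomials of currents are the Miura generators \cite{FZ,FL}, and the three-current form of these particular constraints appears in \cite{BBCCN}. Studying a symmetric function of the sheets of a spectral curve through its poles is familiar from the loop equations of \cite{CEO}; see \cite{BCEG} for generalized Kontsevich models. Our contribution is the exact finite-$M$ relation (\ref{key}) and the proof it yields.

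Section \ref{S1} recalls the model and derives its Ward identity. Section \ref{S2} introduces the currents. Relation (\ref{key}) is proved in Section \ref{S3}, and the constraints (\ref{main}) follow in Section \ref{S4}. The last two sections recover the remaining statements of \cite{A}: the commutation relations and the equivalence with the constraints of \cite{A2} in Section \ref{S5}, and the cut-and-join recursion in Section \ref{S6}.

\section{Kontsevich--Penner model and its Ward identity}\label{S1}

Fix $N\in\mathbb C$. Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_M)$ have distinct positive entries, and put $x_i=\lambda_i^2$. The numerator of (\ref{model}) is understood by expanding everything except the Gaussian weight in powers of $\Psi$. Give $\lambda_i$ degree $1$, so that $\Psi$ counts with degree $-\frac12$. Then finitely many Gaussian moments contribute to each degree.

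The function $\tau=\tau_N$ is defined by the following standard fact \cite{KMMMZ,A1}: there is a series $\tau\in\mathbb C[[t_1,t_2,\dots]]$, independent of $M$, which turns into this expansion under the Miwa substitution
\begin{equation}\label{miwa}
t_k=\frac1k\sum_{j=1}^M\lambda_j^{-k}.
\end{equation}
We use no other known property of $\tau$.

For a polynomial $f$ in the entries of $\Phi=\Lambda+\Psi$, define by the same expansion
\[
\langle f\rangle=\int[d\Phi]\,f(\Phi)\exp\left(-\Tr\left(\frac{\Phi^3}{3!}-\frac{\Lambda^2\Phi}{2}+N\log\Phi\right)\right).
\]
With a suitable constant normalization of the measure,
\begin{equation}\label{P}
\langle1\rangle=P\tau,\qquad P=\prod_i e^{\lambda_i^3/3}\lambda_i^{-N}\prod_{i,j}(\lambda_i+\lambda_j)^{-1/2}.
\end{equation}
Integration by parts is valid degree by degree. So is differentiation in $x_i$ at fixed $\Phi$, which differs from differentiation at fixed $\Psi$ by a total derivative. We have
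\begin{align}
\langle(\Phi^k)_{ii}\Phi_{ii}\rangle&=2\,\p_{x_i}\langle(\Phi^k)_{ii}\rangle,\label{w1}\\
\langle(\Phi^k)_{ij}\Phi_{ji}\rangle&=2\,\frac{\langle(\Phi^k)_{ii}\rangle-\langle(\Phi^k)_{jj}\rangle}{x_i-x_j},\qquad j\neq i,\label{w2}\\
\langle(\Phi^3)_{ii}\rangle&=x_i\langle\Phi_{ii}\rangle+2(M-N)\langle1\rangle.\label{w3}
\end{align}
The first line is immediate. The second is the invariance of $\langle(\Phi^k)_{ij}\rangle$ under the change of variables $\delta\Phi=[e_{ij},\Phi]$, where $e_{ij}$ is a matrix unit. The third says that $\sum_j\p_{\Phi_{ij}}(\Phi_{ij}\,\cdot\,)$, applied to the weight, integrates to zero.

Let $D$ act on vectors $g=(g_1,\dots,g_M)$ of functions of $\Lambda$ by
\begin{equation}\label{D}
(Dg)_i=P^{-1}\p_{x_i}(Pg_i)+\sum_{j\neq i}\frac{g_i-g_j}{x_i-x_j}.
\end{equation}
This is a Dunkl operator \cite{Dunkl} conjugated by $P$. We identify a function of $x$ with the vector of its values at $x_1,\dots,x_M$. For example, $\tau$ is a vector with equal entries and $(x\tau)_i=x_i\tau$.

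By (\ref{w1}) and (\ref{w2}), $\langle(\Phi^k)_{ii}\rangle=2^kP\,(D^k\tau)_i$. Since $D(x\tau)=xD\tau+M\tau$, equation (\ref{w3}) becomes the Ward identity
\begin{equation}\label{ward}
D\left(D^2\tau-\frac x4\,\tau\right)+\frac N4\,\tau=0.
\end{equation}

\section{Two free fields and three currents}\label{S2}

Write $x=z^2$ and $\p_k=\p/\p t_k$. The twisted and the untwisted currents of \cite{A} are
\begin{align*}
\cJ_o&=\frac1{\sqrt2}\left(-z+\sum_{k\geq0}\left((2k+1)t_{2k+1}z^{2k-1}+z^{-2k-3}\p_{2k+1}\right)\right),\\
\cJ_e&=\sqrt{\frac23}\,\sum_{k\geq1}k\,t_{2k}x^{k-1}+\sqrt{\frac32}\left(\frac Nx+\sum_{k\geq1}x^{-k-1}\p_{2k}\right).
\end{align*}
The operators in (\ref{main}) are defined by
\begin{equation}\label{LM}
\begin{aligned}
\cL&=\sum_k\frac{\cL_k}{x^{k+2}}=\frac12\no{\left(\cJ_o^2+\frac1{8x^2}+\cJ_e^2\right)},\\
\cM&=\sum_k\frac{\cM_k}{x^{k+3}}=\frac1{\sqrt6}\no{\left(\cJ_e\left(\cJ_o^2+\frac1{8x^2}\right)-\frac13\cJ_e^3\right)},
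\end{aligned}
\end{equation}
where normal ordering moves derivatives to the right of times. If $(\cdot)_-$ denotes the part with negative powers of $x$, then (\ref{main}) reads $(\cL\tau)_-=(\cM\tau)_-=0$.

It is more convenient to separate times from derivatives. Put
\[
a=-\frac12\sum_{k\geq1}k\,t_kz^{k-2},\qquad b=\frac z2-\frac N{2x}-\frac12\sum_{k\geq1}z^{-k-2}\p_k,
\]
and let a bar denote the substitution $z\mapsto-z$. We introduce three currents
\begin{equation}\label{Y}
Y_1=a+b,\qquad Y_2=\bar a+\bar b,\qquad Y_3=-b-\bar b=\frac Nx+\sum_{k\geq1}x^{-k-1}\p_{2k}.
\end{equation}
Their sum
\[
s=a+\bar a=-\sum_{k\geq1}2k\,t_{2k}x^{k-1}
\]
contains neither derivatives nor negative powers of $x$. Their elementary symmetric polynomials, corrected for the twist, are
\begin{equation}\label{E}
E_1=s,\qquad E_2=\no{\left(Y_1Y_2+Y_1Y_3+Y_2Y_3\right)}-\frac1{16x^2},\qquad E_3=\no{Y_1Y_2Y_3}-\frac{Y_3}{16x^2}.
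\end{equation}
These are even in $z$, because $z\mapsto-z$ exchanges $Y_1$ and $Y_2$ and fixes $Y_3$. Comparing coefficients gives
\[
Y_{1,2}=\frac s3\mp\frac{\cJ_o}{\sqrt2}-\frac{\cJ_e}{\sqrt6},\qquad Y_3=\frac s3+\frac{2\cJ_e}{\sqrt6},
\]
and therefore
\begin{equation}\label{ELM}
E_2=\frac{s^2}3-\cL,\qquad E_3=\frac{s^3}{27}-\frac s3\,\cL-\cM.
\end{equation}
Since $s$ is a power series in $x$, the constraints (\ref{main}) are equivalent to the vanishing of
\begin{equation}\label{AB}
A=(E_2\tau)_-,\qquad B=(E_3\tau)_-.
\end{equation}

\section{Currents in the Miwa parametrization}\label{S3}

Set $\deg z=1$ and $\deg t_k=-k$, in agreement with (\ref{miwa}). All series below have degree bounded above, and all statements about them are meant degree by degree. Any product of the operators $b$ and $\bar b$, applied to $\tau$, gives in each degree a polynomial in $z^{\pm1}$ and the times. Under (\ref{miwa}) the series $a$, $\bar a$ and $s$ become the expansions at $z=0$ of
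\begin{equation}\label{amiwa}
a=\sum_j\frac1{2z(z-\lambda_j)},\qquad \bar a=\sum_j\frac1{2z(z+\lambda_j)},\qquad s=\sum_j\frac1{x-x_j}.
\end{equation}
Hence each $E_k\tau$, being even in $z$, is a rational function of $x$. Its poles lie among $0,x_1,\dots,x_M,\infty$, and its principal part at $0$ is $(E_k\tau)_-$. Let us find its behavior at the other points.

\paragraph{The point at infinity.}
As $z\to\infty$, inside a normally ordered product we have $Y_{1,2}=\pm\frac z2+O(z^{-2})$ and $Y_3=\frac Nx+O(x^{-2})$. So the polynomial part of $E_k\tau$ is $c_k\tau$, with
\begin{equation}\label{c}
c_1=0,\qquad c_2=-\frac x4,\qquad c_3=-\frac N4.
\end{equation}

\paragraph{The points $x_i$.}
Only $Y_1$ is singular at $z=\lambda_i$, so we split it off. Put
\[
F_0=\tau,\qquad F_1=(Y_2+Y_3)\tau,\qquad F_2=Y_2Y_3\tau,\qquad F_3=0.
\]
For $k=0,1,2$ write $F_k=\bar a\,G_k+H_k$, where
\[
(G_0,H_0)=(0,\tau),\qquad (G_1,H_1)=(\tau,-b\tau),\qquad (G_2,H_2)=(Y_3\tau,\bar b\,Y_3\tau).
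\]
The $F_k$ are regular at $z=\lambda_i$. Let $f_k$ be the vector of their values $f_{k,i}=F_k|_{z=\lambda_i}$. Definition (\ref{E}), together with $a=s-\bar a$, gives for $k=0,1,2$
\begin{equation}\label{split}
E_{k+1}\tau=sF_k+R_k+F_{k+1},\qquad R_k=\bar a\,(bG_k)+bH_k-\frac{G_k}{16x^2}-\bar aF_k.
\end{equation}

The term $R_k$ is also regular at $z=\lambda_i$, and its value there is a derivative. Indeed, (\ref{miwa}), (\ref{P}) and (\ref{amiwa}) give
\begin{equation}\label{chain}
\p_{x_i}t_n=-\frac12\lambda_i^{-n-2},\qquad
\p_{x_i}\log P=\frac{\lambda_i}2-\frac N{2x_i}-\bar a\big|_{z=\lambda_i},\qquad
(\p_{x_i}\bar a)\big|_{z=\lambda_i}=-\frac1{16x_i^2},
\end{equation}
where $\p_{x_i}$ is taken at fixed $z$. By the chain rule,
\[
R_k\big|_{z=\lambda_i}=P^{-1}\p_{x_i}(PF_k)\big|_{z=\lambda_i}.
\]
The singular term of $sF_k$ expands as
\[
\frac{F_k}{x-x_i}=\frac{f_{k,i}}{x-x_i}+\p_xF_k\big|_{z=\lambda_i}+O(x-x_i).
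\]
The derivatives in $x_i$ and in $x$ add up to the total derivative of $f_{k,i}$. Thus (\ref{split}) yields
\begin{equation}\label{local}
E_{k+1}\tau=\frac{f_{k,i}}{x-x_i}+P^{-1}\p_{x_i}(Pf_{k,i})+\sum_{j\neq i}\frac{f_{k,i}}{x_i-x_j}+f_{k+1,i}+O(x-x_i).
\end{equation}

\paragraph{Partial fractions.}
We now know all the principal parts, so
\[
E_{k+1}\tau=\sum_j\frac{f_{k,j}}{x-x_j}+c_{k+1}\tau+(E_{k+1}\tau)_-.
\]
Equate the constant term of this expression at $x=x_i$ with that of (\ref{local}). The two sums over $j\neq i$ combine into the divided differences of (\ref{D}), and we obtain
\begin{equation}\label{key}
Df_k+f_{k+1}=c_{k+1}\tau+(E_{k+1}\tau)_-,\qquad k=0,1,2.
\end{equation}

\section{Virasoro and W-constraints}\label{S4}

Since $f_0=\tau$, $f_3=0$ and $(s\tau)_-=0$, the three relations (\ref{key}) are
\[
f_1=-D\tau,\qquad f_2=D^2\tau-\frac x4\,\tau+A,\qquad Df_2=-\frac N4\,\tau+B.
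\]
Substitute the second into the third. The terms without $A$ and $B$ cancel by the Ward identity (\ref{ward}), which leaves
\begin{equation}\label{BDA}
B=DA\qquad\text{for every }M.
\end{equation}

Suppose that $A$ and $B$ are not both zero. As $B$ is even in $z$ and $zA$ is odd, the series $C=B-\frac z2A$ is nonzero. Let $C_d$ be its nonzero component of highest degree $d$. It is a polynomial in $z^{-1},t_1,\dots,t_n$ for some $n$. Again by parity, $A$ has degree at most $d-1$.

By (\ref{D}) and (\ref{chain}), the operator $D$ is multiplication by $\lambda_i/2$ plus an operator of degree $-2$. So the degree $d$ part of (\ref{BDA}), taken at $i=1$, says that $C_d$ vanishes when $z=\lambda_1$ and the times are given by (\ref{miwa}).

Take $M=n+1$. Then $\lambda_1^{-1},t_1,\dots,t_n$ are algebraically independent, because the $kt_k-\lambda_1^{-k}$ are the first $n$ power sums of the $n$ variables $\lambda_2^{-1},\dots,\lambda_{n+1}^{-1}$. Hence $C_d=0$, a contradiction.

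Therefore $A=B=0$. By (\ref{ELM}), this proves the constraints (\ref{main}) for all $N$. \hfill$\square$

\section{$W^{(3)}$ algebra and the earlier basis of constraints}\label{S5}

The commutation relations are a property of the operators alone, and we check them for completeness. The field $T=\frac12\no{\cJ_o^2}+\frac1{16x^2}$ is the standard stress tensor of a twisted boson \cite{DVV}. Its modes satisfy the Virasoro relations with $c=1$. It commutes with $J=\cJ_e$, whose modes obey $[J_k,J_m]=k\delta_{k,-m}$. Now
\[
\cL=T+\tfrac12\no{J^2},\qquad \sqrt6\,\cM=2JT-\tfrac13\no{J^3}.
\]
This is the realization of \cite{FZ}, in which, as observed by Romans \cite{Romans}, the first boson enters only through $T$.

Clearly $\cL$ is a Virasoro field with $c=2$. Put $\epsilon=x-y$. The only pole of order higher than two in $\sqrt6\,\cL(x)\cM(y)$ is $(2\cdot\frac12-\frac13\cdot3)J/\epsilon^4=0$, so $\cM$ is primary of weight $3$. By Wick's theorem, up to regular terms,
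\begin{multline*}
6\,\cM(x)\cM(y)\sim4J(x)J(y)T(x)T(y)-\frac2{\epsilon^2}\left(T(x)\no{J(y)^2}+\no{J(x)^2}T(y)\right)\\
+\frac2{3\epsilon^6}+\frac{2\no{J(x)J(y)}}{\epsilon^4}+\frac{\no{J(x)^2J(y)^2}}{\epsilon^2}.
\end{multline*}
The coefficients of $\epsilon^{-6}$, $\epsilon^{-4}$ and $\epsilon^{-2}$ are $\frac83$, $8\cL$ and
\[
4(TT)+4T\no{J^2}+\no{J^4}+2\no{J''J}=4(\cL\cL),
\]
where $(\cdot\,\cdot)$ is the normally ordered product of fields. The odd poles are fixed by the symmetry $x\leftrightarrow y$. This is Zamolodchikov's operator product \cite{Z} at $c=2$ for the field $\sqrt{3/2}\,\cM$. In modes,\footnote{The corresponding formula in the arXiv version of \cite{A} omits the factor $\frac32$ and has $n>2$ in place of $n>-2$. Neither affects the constraints.}
\begin{align*}
[\cL_k,\cL_m]&=(k-m)\cL_{k+m}+\tfrac16k(k^2-1)\delta_{k,-m},\qquad [\cL_k,\cM_m]=(2k-m)\cM_{k+m},\\
\tfrac32[\cM_k,\cM_m]&=\tfrac12(k-m)\widehat\Omega_{k+m}+\tfrac1{180}k(k^2-1)(k^2-4)\delta_{k,-m}\\
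&\quad+(k-m)\left(\tfrac1{15}(k+m+2)(k+m+3)-\tfrac16(k+2)(m+2)\right)\cL_{k+m},
\end{align*}
where
\[
\widehat\Omega_m=\sum_{n\leq-2}\cL_n\cL_{m-n}+\sum_{n>-2}\cL_{m-n}\cL_n-\tfrac3{10}(m+2)(m+3)\cL_m.
\]

Let us also recover the constraints of \cite{A2}. They are written in terms of the KP current $\widehat J=\sum_n\widehat J_nz^{-n-1}$, with $\widehat J_n=\p_n$ and $\widehat J_{-n}=nt_n$ for $n>0$, and $\widehat J_0=0$. Let $\frac12\no{\widehat J^2}=\sum_n\widehat L_nz^{-n-2}$ and $\frac13\no{\widehat J^3}=\sum_n\widehat M_nz^{-n-3}$, and set $\p_n=0$ for $n\leq0$. The operators of \cite{A2} are $\sL_k$ for $k\geq-1$ and $\sM_k=\sM_k'+(k+2)N\sL_k$ for $k\geq-2$, where
\begin{align*}
\sL_k&=\widehat L_{2k}-\p_{2k+3}+3N\p_{2k}+\sum_{i+j=k}\p_{2i}\p_{2j}+\left(\tfrac18+\tfrac32N^2\right)\delta_{k,0}+2Nt_2\delta_{k,-1},\\
\sM_k'&=\widehat M_{2k}-2\widehat L_{2k+3}+\widehat J_{2k+6}+2N(\widehat L_{2k}-\widehat J_{2k+3})+\left(N^2+\tfrac14\right)\widehat J_{2k}+\left(\tfrac N4-N^3\right)\delta_{k,0}\\
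&\quad-4N^2\p_{2k}-4N\sum_{i+j=k}\p_{2i}\p_{2j}-\tfrac43\sum_{i+j+l=k}\p_{2i}\p_{2j}\p_{2l}.
\end{align*}
As in \cite{A}, these are power sums of the currents. Since $Y_1=-\frac1{2z}\left(\widehat J+\frac Nz-z^2\right)$, we read off that $\sL_k$ is the coefficient of $x^{-k-2}$ in $p_2$, and $\sM'_k$ is the coefficient of $x^{-k-3}$ in $-\frac43p_3$, where
\[
p_2=\no{\left(Y_1^2+Y_2^2+Y_3^2\right)}+\frac1{8x^2},\qquad p_3=\no{\left(Y_1^3+Y_2^3+Y_3^3\right)}+\frac{3(Y_1+Y_2)}{16x^2}.
\]
Newton's identities and (\ref{ELM}) give
\[
p_2=s^2-2E_2=\frac{s^2}3+2\cL,\qquad p_3=s^3-3sE_2+3E_3=\frac{s^3}9+2s\cL-3\cM.
\]
Hence
\[
\sL_k=2\cL_k,\qquad \sM_k'=4\cM_k+\frac{16}3\sum_{j\geq1}j\,t_{2j}\cL_{k+j},
\]
and the constraints of \cite{A2} are equivalent to (\ref{main}).

\section{Cut-and-join equation and uniqueness}\label{S6}

Finally we solve the constraints, by the method of \cite{ACaJ,A2,A}. Let $\cJ_o'=\cJ_o+z/\sqrt2$ be the twisted current without the dilaton shift. Let $\cL'$ and $\cM'$ be given by (\ref{LM}) with $\cJ_o'$ in place of $\cJ_o$, so that
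\[
\cL=\cL'-\frac z{\sqrt2}\cJ_o'+\frac x4,\qquad \cM=\cM'-\frac z{\sqrt3}\cJ_e\cJ_o'+\frac x{2\sqrt6}\cJ_e.
\]
Put $v=\sum_{k\geq0}(2k+1)t_{2k+1}x^k$, and let $\Res$ denote the coefficient of $x^{-1}$. Both $v$ and $s$ are power series in $x$, so any solution $\tau$ of (\ref{main}) satisfies $\Res(2v\cL+4s\cM)\tau=0$. The terms of $\cL$ and $\cM$ that are linear in the currents contribute $-\sum_kkt_k\p_k$. We arrive at
\[
\frac13\sum_{k\geq1}k\,t_k\p_k\,\tau=(\cW_1+\cW_2)\tau,
\]
where
\[
\cW_1=\frac13\Res\left(2v\cL'-\frac4{\sqrt3}\,z\,s\,\cJ_e\cJ_o'\right),\qquad \cW_2=\frac43\Res\left(s\cM'\right).
\]
These are the cut-and-join operators of \cite{A}. They lower the degree by $3$ and $6$, respectively, while the operator on the left acts in degree $-m$ as multiplication by $m/3$. Thus there is at most one solution with constant term $1$. By Section \ref{S4}, $\tau_N$ is such a solution. So $\tau_N=\sum_{n\geq0}\tau_N^{(n)}$, where $\tau_N^{(n)}$ has degree $-3n$ and
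\[
\tau_N^{(n)}=\frac1n\left(\cW_1\tau_N^{(n-1)}+\cW_2\tau_N^{(n-2)}\right),\qquad \tau_N^{(0)}=1,\quad \tau_N^{(-1)}=0.
\]
The first step gives $\tau_N^{(1)}=\frac16t_1^3+2Nt_1t_2+\left(\frac18+\frac32N^2\right)t_3$, in agreement with the Gaussian expansion of (\ref{model}).

\begin{thebibliography}{99}
\small

\bibitem{PST} R.~Pandharipande, J.~Solomon and R.~Tessler, \emph{Intersection theory on moduli of disks, open KdV and Virasoro}, arXiv:1409.2191.

\bibitem{Konts} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Commun. Math. Phys. 147 (1992) 1.

\bibitem{Witten} E.~Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys Diff. Geom. 1 (1991) 243.

\bibitem{A1} A.~Alexandrov, \emph{Open intersection numbers, matrix models and MKP hierarchy}, arXiv:1410.1820.

\bibitem{A2} A.~Alexandrov, \emph{Open intersection numbers, Kontsevich--Penner model and cut-and-join operators}, arXiv:1412.3772.

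\bibitem{Safnuk} B.~Safnuk, \emph{Topological recursion for open intersection numbers}, arXiv:1601.04049.

\bibitem{ABT} A.~Alexandrov, A.~Buryak and R.~Tessler, \emph{Refined open intersection numbers and the Kontsevich--Penner matrix model}, arXiv:1702.02319.

\bibitem{Wang} G.~Wang, \emph{The identification of the extended refined open partition function and the Kontsevich--Penner matrix model}, arXiv:2511.16919.

\bibitem{A} A.~Alexandrov, \emph{Open intersection numbers and free fields}, arXiv:1606.06712.

\bibitem{BBCCN} G.~Borot, V.~Bouchard, N.~Chidambaram, T.~Creutzig and D.~Noshchenko, \emph{Higher Airy structures, W algebras and topological recursion}, arXiv:1812.08738.

\bibitem{MMM} A.~Marshakov, A.~Mironov and A.~Morozov, \emph{On the equivalence of topological and quantum 2D gravity}, Phys. Lett. B 274 (1992) 280.

\bibitem{MMS} A.~Mironov, A.~Morozov and G.~Semenoff, \emph{Unitary matrix integrals in the framework of generalized Kontsevich model. I}, arXiv:hep-th/9404005.

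\bibitem{BH} E.~Br\'ezin and S.~Hikami, \emph{On an Airy matrix model with a logarithmic potential}, arXiv:1108.1958.

\bibitem{Mikh} A.~Mikhailov, \emph{Ward identities and W-constraints in generalized Kontsevich model}, Int. J. Mod. Phys. A 9 (1994) 873.

\bibitem{Mor} A.~Morozov, \emph{A new kind of anomaly: on W-constraints for GKM}, arXiv:2108.07198.

\bibitem{FZ} V.~Fateev and A.~Zamolodchikov, \emph{Conformal quantum field theory models in two dimensions having $Z_3$ symmetry}, Nucl. Phys. B 280 (1987) 644.

\bibitem{FL} V.~Fateev and S.~Lukyanov, \emph{The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry}, Int. J. Mod. Phys. A 3 (1988) 507.

\bibitem{CEO} L.~Chekhov, B.~Eynard and N.~Orantin, \emph{Free energy topological expansion for the 2-matrix model}, JHEP 12 (2006) 053.

\bibitem{BCEG} R.~Belliard, S.~Charbonnier, B.~Eynard and E.~Garcia-Failde, \emph{Topological recursion for generalised Kontsevich graphs and $r$-spin intersection numbers}, arXiv:2105.08035.

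\bibitem{KMMMZ} S.~Kharchev, A.~Marshakov, A.~Mironov, A.~Morozov and A.~Zabrodin, \emph{Towards unified theory of 2d gravity}, arXiv:hep-th/9201013.

\bibitem{Dunkl} C.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989) 167.

\bibitem{DVV} R.~Dijkgraaf, H.~Verlinde and E.~Verlinde, \emph{Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity}, Nucl. Phys. B 348 (1991) 435.

\bibitem{Romans} L.~Romans, \emph{Realisations of classical and quantum $W_3$ symmetry}, Nucl. Phys. B 352 (1991) 829.

\bibitem{Z} A.~Zamolodchikov, \emph{Infinite additional symmetries in two-dimensional conformal quantum field theory}, Theor. Math. Phys. 65 (1985) 1205.

\bibitem{ACaJ} A.~Alexandrov, \emph{Cut-and-join operator representation for Kontsevich--Witten tau-function}, Mod. Phys. Lett. A 26 (2011) 2193.

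\end{thebibliography}

\end{document}
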